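\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The sharp Bennewitz--Lewis theorem]
{The sharp threshold and the sharp exponent\\ in the Bennewitz--Lewis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

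\begin{abstract}
Let $\mu$ be a doubling measure in $\R^d$, with arbitrary support. We prove
that the Bennewitz--Lewis condition with constant $\ve_0$ implies absolute
continuity and a weak reverse H\"older inequality whenever $\ve_0<2^{-d}$,
regardless of the doubling constant $C_\mu$. Both conclusions can fail at
$\ve_0=2^{-d}$. In metric spaces the optimal threshold in terms of $C_\mu$ is
$1/C_\mu$. For $d\geq2$ our gain of integrability has the optimal order in all
three parameters of the condition. Without doubling, absolute continuity
persists for $\ve_0<2^{-d}$, but all higher integrability is lost.
\end{abstract}

\maketitle

\section{Introduction}

A weak reverse H\"older inequality bounds the $L^q$ average of a weight on a
ball by its $L^1$ average on the doubled ball. It is usually obtained from a
condition saying that small sets carry little weight. Because of the dilation,
such a condition is effective only when one of its constants lies below a
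threshold. The purpose of this paper is to find that threshold, and the amount
of integrability available below it.

Let $X$ be a complete metric space, with open balls $\Delta=\Delta_r(x)$ and
dilates $t\Delta=\Delta_{tr}(x)$. All measures are Borel and finite on balls. A
measure $\mu$ is \emph{doubling} if $0<\mu(2\Delta)\leq C_\mu\,\mu(\Delta)$ for
all $\Delta$. When $\mu$ is a measure in $\R^d$ we always take $X=\supp\mu$, so
that $\Delta_r(x)=B_r(x)\cap X$ with $x\in X$.

\begin{definition}
Let $V\subset X$ be open and $0<\ve_0<1$. A measure $\nu$ on $X$ is in
$wBL_{\ve_0}(\mu,V)$, with constants $0<\delta_0<1$ and $C_0\geq1$, if for all
balls with $2\Delta\subset V$ and all Borel sets $E\subset2\Delta$,
\begin{equation}\label{BL}
\mu(E)<\delta_0\,\mu(2\Delta)\implies
\nu(\Delta)\leq\ve_0\,\nu(E)+C_0\,\nu(2\Delta\setminus E).
\end{equation}
\end{definition}

The desired conclusion is that $\nu|_V=w\,\mu|_V$ and that, for some $q>1$,
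\begin{equation}\label{RH}
\Big(\fint_\Delta w^q\,d\mu\Big)^{1/q}\leq C\,\frac{\nu(2\Delta)}{\mu(2\Delta)}
\qquad\text{whenever }2\Delta\subset V.
\end{equation}
Bennewitz and Lewis \cite[Lemma 3.1]{BL}, in their work on harmonic measure,
obtained such an estimate for small $\ve_0$ on Ahlfors regular boundaries. Prats
\cite[Theorem A]{P} extended it to all doubling measures in $\R^d$. His theorem
requires $\ve_0\leq\ve_*(d,C_\mu)$, where $\ve_*\leq(2+2C_\mu^4)^{-1}$, and its
proof gives a gain $q-1$ of order at most $\delta_0^2$.

A parallel line of work concerns the weak $A_\infty$ condition
\begin{equation}\label{QC}
E\subset\Delta,\quad\mu(E)<\delta_0\,\mu(\Delta)\implies
\nu(E)\leq\ve_0\,\nu(2\Delta),
\end{equation}
which implies \eqref{BL} with constants $\ve_0$, $\delta_0/C_\mu$ and $2$; see
Sawyer \cite{Sa}, Spadaro \cite{Sp}, and Anderson, Hyt\"onen and Tapiola
\cite{AHT}. For weights on metric spaces, Kinnunen, Kurki and Mudarra
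\cite[Theorem 3.1]{KKM} derive \eqref{RH} from \eqref{QC} when
$\ve_0<C_\mu^{-5}$. In the opposite direction, \cite[\S11]{P} records the upper
bound $2^{1-d}$ coming from an example of Sawyer. It asks for the optimal
dependence of these thresholds on $C_\mu$, and whether doubling can be dropped.

Our first result shows that in $\R^d$ the threshold need not depend on $C_\mu$.

\begin{theoremletter}\label{A}
Let $\mu$ be a doubling measure in $\R^d$ and let $\nu\in wBL_{\ve_0}(\mu,V)$
with $\ve_0<2^{-d}$. Put $\gamma=1-2^d\ve_0$. Then $\nu|_V\ll\mu$, and
\eqref{RH} holds for
\[
1<q\leq1+\frac{c\,\gamma}{C_0\log\frac{e}{\gamma\delta_0}},
\]
with $c=c(d,C_\mu)>0$ and $C=C(C_\mu)$.
\end{theoremletter}

The estimate on compact subsets of $V$, which is the form used in \cite{P},
follows by a covering; see Remark \ref{compact}. The next theorem dispenses with
the ambient Euclidean space. Here $\dim_AX$ is the Assouad dimension, which is
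at most $\log_2C_\mu$.

\begin{theoremletter}\label{B}
Let $\mu$ be a doubling measure on a complete metric space $X$ and let
$\nu\in wBL_{\ve_0}(\mu,V)$.
\begin{enumerate}[\upshape(a)]
\item If $\gamma=1-C_\mu\ve_0>0$, then $\nu|_V\ll\mu$ and \eqref{RH} holds for
$1<q\leq1+c\gamma/(C_0\log\frac e{\delta_0})$, with $c$ and $C$ depending only
on $C_\mu$.
\item If $\ve_0<2^{-\dim_AX}$, then $\nu|_V\ll\mu$ and \eqref{RH} holds for
some $q>1$ depending only on $X$, $C_\mu$, $\ve_0$, $\delta_0$ and $C_0$.
\end{enumerate}
\end{theoremletter}

In particular $C_\mu^{-5}$ can be replaced by $C_\mu^{-1}$ for \eqref{QC}. The
thresholds $2^{-d}$ and $C_\mu^{-1}$ are optimal, and the endpoint is excluded.

\begin{theoremletter}\label{C}
Let $\mu$ be Lebesgue measure, either on $X=\R^d$, with $C_\mu=2^d$, or on
$X=(\R,|x-y|^{1/s})$, $s\geq1$, with $C_\mu=2^s$. Let $\ve_0=1/C_\mu$,
$0<\delta_0<1$ and $C_0=1$. Then \eqref{BL} and \eqref{QC} are satisfied on all
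balls by a measure that is not absolutely continuous, and also by a weight that
lies in no $L^q_{\rm loc}(\mu)$ with $q>1$.
\end{theoremletter}

This covers every possible doubling constant, since $C_\mu\geq2$ unless $X$ is a
point \cite{ST}. The exponents are optimal too. In particular, the factor
$\log(1/\gamma)$ that separates Theorem \ref{A} from Theorem \ref{B}(a) is
necessary when $d\geq2$.

\begin{theoremletter}\label{D}
There are dimensional constants $c_d,C_d>0$ with the following property. Let
$0<\gamma<1$, $\ve_0=2^{-d}(1-\gamma)$, $0<\delta_0\leq c_d$ and $C_0\geq1$, with
$\gamma/C_0\leq c_d$. In each of the following cases some $\nu=w\mu$ satisfies
\eqref{BL} on all balls, although $w\notin L^q_{\rm loc}(\mu)$:
\begin{enumerate}[\upshape(a)]
\item $\mu$ is Lebesgue measure in $\R^d$, and
$q=1+C_d\gamma/(C_0\log\frac e{\delta_0})$;
\item $d\geq2$, $\mu$ is a suitable measure with support $\R^d$ and
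$C_\mu\leq C_d$, and $q=1+C_d\gamma/(C_0\log\frac e{\gamma\delta_0})$.
\end{enumerate}
\end{theoremletter}

Finally, exactly one of the two conclusions survives without doubling.

\begin{theoremletter}\label{E}
\begin{enumerate}[\upshape(a)]
\item If $\mu$ is any Radon measure in $\R^d$ and $\nu\in wBL_{\ve_0}(\mu,V)$
with $\ve_0<2^{-d}$, then $\nu|_V\ll\mu$.
\item Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing and unbounded. There are
Radon measures $\mu$ and $\nu=w\mu$ on $\R$, both equivalent to Lebesgue
measure, such that $\nu\in wBL_\ve(\mu,\R)$ for every $0<\ve<1$, while
$\int_0^1w\,\Phi(w)\,d\mu=\infty$.
\end{enumerate}
\end{theoremletter}

Placed on the diagonal line of $\R^d$, the measure in (b) charges no sphere and
no boundary of an axis-parallel cube. So the hypothesis of Orobitg and P\'erez
\cite{OP}, proposed in \cite[\S11]{P} as a substitute for doubling, does not
restore \eqref{RH}.

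Any passage from balls to dyadic cubes multiplies $\ve_0$ by a constant, so we
work with concentric balls. If $C_\mu\ve_0<1$, then \eqref{BL} is a contraction
for the ratios $\nu(\Delta)/\mu(\Delta)$, with an error controlled by a maximal
operator that is bounded on $L^1$. This gives a Fujii--Wilson condition, and
hence \eqref{RH}. To reach $2^{-d}$ we show that \eqref{BL} improves itself. A
packing argument does this using about $1/\gamma$ scales. A maximum principle
for Bessel potentials does it using about $\log(1/\gamma)$ scales, and this
produces the sharp exponent.

\subsection*{Organization}
Section \ref{sFW} passes from the Fujii--Wilson condition to \eqref{RH}.
Sections \ref{sMetric} and \ref{sEuclid} prove Theorems \ref{B} and \ref{A}.
Sections \ref{sEnd}, \ref{sExp} and \ref{sND} prove Theorems \ref{C}, \ref{D}
and \ref{E}. Section \ref{sOpen} lists what remains open.

\section{The Fujii--Wilson condition for measures}\label{sFW}

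In this section and the next, constants depend only on $C_\mu$. We put
$D=\log_2C_\mu$, so that
\begin{equation}\label{growth}
\mu(\Delta_R(x))\leq C_\mu(R/r)^D\mu(\Delta_r(x)),\qquad0<r\leq R,
\end{equation}
and we write
\[
M_r\nu(x)=\sup_{0<t\leq r}\frac{\nu(\Delta_t(x))}{\mu(\Delta_t(x))},\qquad
M\nu=\sup_{r>0}M_r\nu .
\]
For globally defined weights, the following lemma is essentially the sharp weak
reverse H\"older inequality of \cite{HPR,AHT}. We adapt their argument, since we
need a local statement for measures.

\begin{lemma}\label{FW}
Let $F\geq1$ and suppose that
\begin{equation}\label{eqFW}
\int_\Delta M_r\nu\,d\mu\leq F\,\nu(2\Delta)
\qquad\text{for all }\Delta=\Delta_r(x)\text{ with }2\Delta\subset V.
\end{equation}
Then $\nu|_V\ll\mu$, and \eqref{RH} holds for $1<q\leq1+c/F$.
\end{lemma}

\begin{proof}
Fix a ball $\Delta_0$ of radius $R$ with $2\Delta_0\subset V$ and
$\nu(2\Delta_0)>0$. Put
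\[
\nu_0=\nu|_{2\Delta_0},\qquad f=M\nu_0,\qquad
a=\frac{\nu(2\Delta_0)}{\mu(2\Delta_0)},\qquad\omega=\nu_0+F^{-1}f\mu .
\]

\emph{Step 1: level sets.} For $1\leq s<t\leq2$ let
$\lambda_{s,t}=C_1a(t-s)^{-D}$. By \eqref{growth} we can choose $C_1$ so that
$\nu_0(\Delta)\leq\lambda_{s,t}\,\mu(\Delta)$ for all balls centred in
$2\Delta_0$ of radius at least $(t-s)R/10$.

Let $\lambda\geq\lambda_{s,t}$. For $x\in s\Delta_0$ with $f(x)>\lambda$,
consider the radii $r$ with $\nu_0(\Delta_r(x))>\lambda\mu(\Delta_r(x))$, and
pick one that exceeds half their supremum. The $5r$-covering lemma selects from
these balls a disjoint family $\Delta_i=\Delta_{r_i}(x_i)$, $i\geq1$, such that
the $5\Delta_i$ cover $s\Delta_0\cap\{f>\lambda\}$. We have
$10\Delta_i\subset t\Delta_0$ and $\nu(10\Delta_i)\leq\lambda\mu(10\Delta_i)$,
and $C_\mu^2f>\lambda$ on $\Delta_i$.

If $y\in5\Delta_i$ and $r>5r_i$, then
$\Delta_r(y)\subset\Delta_{2r}(x_i)\subset\Delta_{3r}(y)$. Hence
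$f\leq M_{5r_i}\nu+C_\mu^2\lambda$ on $5\Delta_i$, and \eqref{eqFW} gives
$\omega(5\Delta_i)\leq C\lambda\mu(\Delta_i)$. Summing,
\begin{equation}\label{level}
\omega(s\Delta_0\cap\{f>\lambda\})\leq
C\lambda\,\mu(t\Delta_0\cap\{C_\mu^2f>\lambda\}),\qquad\lambda\geq\lambda_{s,t}.
\end{equation}
The case $s=\frac32$, $t=2$, $\lambda=\lambda_{s,t}$ shows that
$\omega(\frac32\Delta_0)\leq C\nu(2\Delta_0)$.

\emph{Step 2: absorption.} For $0<\theta\leq1$ and $N<\infty$, the function
$I(s)=\int_{s\Delta_0}\min(f,N)^\theta\,d\omega$ is bounded on $[1,\frac32]$.
For $1\leq s<t\leq\frac32$, \eqref{level} yields
\begin{align*}
I(s)&\leq\lambda_{s,t}^\theta\,\omega(\tfrac32\Delta_0)
+C\theta\int_0^N\lambda^\theta\mu(t\Delta_0\cap\{C_\mu^2f>\lambda\})\,d\lambda\\
&\leq C(t-s)^{-D}a^\theta\nu(2\Delta_0)+C_2\theta F\,I(t).
\end{align*}
Assume $C_2\theta F\leq2^{-D-1}$, iterate along $s_j=\frac32-2^{-j-1}$, and let
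$N\to\infty$. We get
\begin{equation}\label{ftheta}
\int_{\Delta_0}f^\theta\,d\nu\leq Ca^\theta\nu(2\Delta_0).
\end{equation}

\emph{Step 3: conclusion.} If $Z\subset\Delta_0\cap\{f\leq\lambda\}$ is Borel,
the $5r$-covering lemma gives $\nu(Z)\leq C\lambda\mu(U)$ for every open
$U\supset Z$. Since $f<\infty$ $\nu$-a.e.\ on $\Delta_0$ by \eqref{ftheta}, we
have $\nu\ll\mu$ on $\Delta_0$, and hence on $V$. Lebesgue differentiation gives
$w\leq f$ a.e.\ on $\Delta_0$, so \eqref{ftheta} implies \eqref{RH} with
$q=1+\theta$.
\end{proof}

\begin{remark}\label{compact}
Suppose that \eqref{RH} holds with $q\leq2$, that $V$ is bounded, and that
$K\subset V$ is compact with $\mu(K)>0$. Then
\[
\Big(\fint_Kw^q\,d\mu\Big)^{1/q}\leq
C\Big(1+\frac{\diam K}{\dist(K,X\setminus V)}\Big)^{D(1-1/q)}
\frac{\nu(V)}{\mu(K)}.
\]
If $V=X$, take $\Delta=X$ in \eqref{RH}. Otherwise put
$r=\frac12\dist(K,X\setminus V)$ and cover $K$ by the balls $\Delta_i$ of radius
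$r$ centred at a maximal $r$-separated subset of $K$. The balls
$2\Delta_i\subset V$ have bounded overlap, and
$\mu(K)\leq C(1+r^{-1}\diam K)^D\mu(\Delta_i)$. Now add the inequalities
$\int_{\Delta_i}w^q\,d\mu\leq C\nu(2\Delta_i)^q\mu(\Delta_i)^{1-q}$.
\end{remark}

\section{The Bennewitz--Lewis theorem in metric spaces}\label{sMetric}

The positive results use only the following consequence of \eqref{BL}. We say
that $\nu$ satisfies $\mathrm{BL}(\ve_0,\delta_0,C_0)$ if, whenever
$2\Delta\subset V$ and $E$ is Borel,
\begin{equation}\label{BL2}
\mu(E\cap2\Delta)<\delta_0\,\mu(2\Delta)\implies
\nu(\Delta)\leq\ve_0\,\nu(2\Delta)+C_0\,\nu(2\Delta\setminus E).
\end{equation}
We test it on a superlevel set of the density at the $\delta_0$-quantile, in the
spirit of the local maximal functions of John and Str\"omberg \cite{St}.

\begin{proposition}\label{contract}
If $\nu$ satisfies $\mathrm{BL}(\ve_0,\delta_0,C_0)$ and
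$\gamma=1-C_\mu\ve_0>0$, then \eqref{eqFW} holds with
$F=CC_0\gamma^{-1}\log(e/\delta_0)$.
\end{proposition}

\begin{proof}
Write $\nu=w\mu+\nu|_Z$ with $\mu(Z)=0$. Fix $\Delta=\Delta_r(x)$ with
$2\Delta\subset V$, and define
\[
E_t=2\Delta\cap\{w>t\},\qquad h_t=M(\mu|_{E_t}),\qquad
T=\int_0^\infty h_t\,\chi_{\{h_t\geq\delta_0\}}\,dt .
\]
As $h_t\leq1$, the weak type $(1,1)$ inequality gives
\[
\int_{\{h_t\geq\delta_0\}}h_t\,d\mu
=\delta_0\,\mu(\{h_t\geq\delta_0\})+\int_{\delta_0}^1\mu(\{h_t>s\})\,ds
\leq C\log\frac e{\delta_0}\,\mu(E_t).
\]
Therefore $\int T\,d\mu\leq C\log(e/\delta_0)\,\nu(2\Delta)$.

Let $y\in\Delta$ and $\Delta'=\Delta_\rho(y)$ with $\rho\leq r$, so that
$\Delta'\subset2\Delta$. Let $m$ be the infimum of the $t>0$ with
$\mu(E_t\cap\Delta')<\delta_0\mu(\Delta')$. For $t>m$ we may apply \eqref{BL2}
to the ball $\frac12\Delta'$ and the set $E=E_t\cup Z$, and
$\nu(\Delta'\setminus E)\leq\int_{\Delta'}\min(w,t)\,d\mu$. Letting
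$t\downarrow m$,
\[
\nu(\tfrac12\Delta')\leq\ve_0\nu(\Delta')+C_0\int_0^m\mu(E_t\cap\Delta')\,dt
\leq\ve_0\nu(\Delta')+C_0\,\mu(\Delta')\,T(y).
\]
The last step holds because
$h_t(y)\geq\mu(E_t\cap\Delta')/\mu(\Delta')\geq\delta_0$ for $t<m$.

Thus the ratios $u_k=\nu(\Delta_{2^{-k}r}(y))/\mu(\Delta_{2^{-k}r}(y))$ satisfy
\[
u_{k+1}\leq(1-\gamma)u_k+C_\mu C_0T(y),\qquad
u_0\leq C_\mu\,\nu(2\Delta)/\mu(\Delta).
\]
Consequently
\[
M_r\nu(y)\leq C_\mu\sup_{k\geq0}u_k\leq
C_\mu^2\Big(\frac{\nu(2\Delta)}{\mu(\Delta)}+\frac{C_0}\gamma\,T(y)\Big),
\]
and it remains to integrate over $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) follows from Proposition \ref{contract} and Lemma \ref{FW}.

For (b) we use a quantitative form of the packing argument that produces
doubling balls for an arbitrary measure; see \cite{T} and \cite[Lemma 3.3]{H}.
Choose $s>\dim_AX$ with $\beta=2^s\ve_0<1$. By the definition of $\dim_A$, there
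is $A\geq1$ such that a $\rho$-separated subset of a ball of radius $R\geq\rho$
has at most $A(R/\rho)^s$ points. Fix $N$ with $A\beta^N\leq1/(2C_\mu)$, and put
$\delta_1=\delta_0C_\mu^{-N-1}$.

Let $\Delta$ have radius $r$, with $2\Delta\subset V$ and
$\mu(E\cap2\Delta)<\delta_1\mu(2\Delta)$. Put $\rho=2^{-N}r$ and let $\{y_i\}$
be a maximal $\rho$-separated subset of $\Delta$. For $1\leq k\leq N$, the ball
$\Delta_{2^k\rho}(y_i)$ lies in $2\Delta$ and has measure at least
$C_\mu^{-N-1}\mu(2\Delta)$. So \eqref{BL2} can be iterated:
\[
\nu(\Delta_\rho(y_i))\leq\ve_0^N\nu(\Delta_r(y_i))
+C_0\sum_{k=1}^N\ve_0^{k-1}\nu(\Delta_{2^k\rho}(y_i)\setminus E).
\]
For fixed $k$ these balls have overlap at most $A2^{ks}$. Summing in $i$,
\[
\nu(\Delta)\leq A\beta^N\nu(2\Delta)
+\frac{A2^sC_0}{1-\beta}\,\nu(2\Delta\setminus E).
\]
Hence $\nu$ satisfies
$\mathrm{BL}\big(\frac1{2C_\mu},\delta_1,\frac{A2^sC_0}{1-\beta}\big)$, and
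Proposition \ref{contract} and Lemma \ref{FW} apply.
\end{proof}

\section{The Bennewitz--Lewis theorem in $\R^d$}\label{sEuclid}

In $\R^d$ the preceding proof works with $s=d$, but it takes $N\approx1/\gamma$
and gains only $q-1\approx\gamma^2$. If every centre were allowed, we could
instead integrate \eqref{BL2} over the centre with respect to Lebesgue measure.
Centres are restricted to $X$, and we get around this with the domination
principle of potential theory.

\subsection{A maximum principle}
In this subsection constants depend only on $d$. The Bessel kernel
$G(x)=(2\pi)^{-d/2}|x|^{1-d/2}K_{d/2-1}(|x|)$ is positive, has integral $1$, and
satisfies $\nabla^2G=G$ away from the origin. We also view it as a function of
$\rho=|x|$. Then $\kappa(\rho):=-G'(\rho)=(2\pi)^{-d/2}\rho^{1-d/2}K_{d/2}(\rho)$.
The standard asymptotics of $K_\alpha$, and its monotonicity in $|\alpha|$, give
\begin{equation}\label{bessel}
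G\leq\kappa\leq C(1+\rho^{-1})G\quad\text{on }(0,\infty),\qquad
\kappa\approx\rho^{1-d}\quad\text{on }(0,2].
\end{equation}

\begin{lemma}\label{max}
Let $0<\gamma<1$. There is $h\in(0,\frac1{16}]$, with $h\approx\gamma$, such
that the following holds. Let $\nu,\tau$ be finite measures in $\R^d$, let $S$
be a Borel set and let $\ell>0$. Suppose that
\begin{equation}\label{hyp}
\nu(B_\rho(y))\leq2^{-d}(1-\gamma)\,\nu(B_{2\rho}(y))+\tau(B_{2\rho}(y))
\end{equation}
for all $y\in S$ and $h\ell\leq\rho\leq\ell/h$. Then
$\nu(S)\leq(1-\frac\gamma2)\,\nu(\R^d)+C\tau(\R^d)$.
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Let $h=2^{-n}\leq\frac1{16}$, to be chosen. Put
$G_a(x)=G(\max(|x|,a))$ and $H(x)=2^{-d}G_h(x/2)$. For a finite measure
$\sigma$,
\begin{equation}\label{layers}
\begin{aligned}
G_a*\sigma(y)&=\int_a^\infty\sigma(B_\rho(y))\,\kappa(\rho)\,d\rho,\\
H*\sigma(y)&=2^{-d}\int_h^\infty\sigma(B_{2\rho}(y))\,\kappa(\rho)\,d\rho .
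\end{aligned}
\end{equation}

\emph{Step 1: on $S$.} Since $G\leq\kappa$, we have
$G(\rho)\leq e^{-\rho/2}G(\rho/2)$, and so $G_{1/h}\leq ChH$. Integrate
\eqref{hyp} against $\kappa$ over $[h,1/h]$, and use this bound for the range
$\rho>1/h$. We obtain
\begin{equation}\label{onS}
G_h*\nu(y)\leq(1-\gamma+Ch)\,H*\nu(y)+2^dH*\tau(y),\qquad y\in S.
\end{equation}

\emph{Step 2: near $S$.} If $|x-x'|\leq2h$, then \eqref{bessel} and
$G_h\leq2^dH$ give $H(x')\approx H(x)$ and
\begin{multline}\label{shift}
|G_h(x')-G_h(x)|+|H(x')-H(x)|\\
\leq ChH(x)+Ch(h+|x|)^{1-d}\chi_{\{|x|<1\}} .
\end{multline}
Fix $y\in S$ and write $B^j=B_{2^{-j}}(y)$. Iterating \eqref{hyp},
\[
2^{jd}\nu(B^j)\leq\nu(B^0)+2^d\sum_{0\leq i<j}2^{id}\tau(B^i),\qquad0\leq j\leq n.
\]
Therefore
\begin{align*}
h\int_{B^0}\frac{d\nu(x)}{(h+|x-y|)^{d-1}}
&\leq Ch\sum_{j=0}^n2^{j(d-1)}\nu(B^j)\\
&\leq Ch\,\nu(B^0)+C\sum_{0\leq i<n}2^{i(d-2)}\tau(B^i)\\
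&\leq Ch\,H*\nu(y)+C\,H*\tau(y).
\end{align*}
The second line uses $h\leq2^{-i}$. The third uses \eqref{layers} and
$\int_{2^{-i}}^{2^{1-i}}\kappa\approx2^{i(d-2)}$. Together with \eqref{shift},
this lets us move \eqref{onS} to any point within $2h$ of $y$. So, with
$\sigma=(1-\gamma+Ch)\nu+C\tau$,
\begin{equation}\label{nearS}
G_h*\nu(z)\leq H*\sigma(z)\qquad\text{if }\dist(z,S)\leq h.
\end{equation}

\emph{Step 3: everywhere.} In the sense of distributions,
\[
\nabla^2G_h=G\chi_{\{|x|>h\}}-\kappa(h)\,\mathcal H^{d-1}|_{\{|x|=h\}}\leq G_h,
\]
and hence $\nabla^2H\leq H/4\leq H$. The function $u=G_h*(\nu|_S)-H*\sigma$ is
continuous and tends to $0$ at infinity. By \eqref{nearS}, each point of the
open set $\{u>0\}$ is at distance greater than $h$ from $S$. Thus
$\nabla^2u\geq u>0$ on that set, and the maximum principle shows that it is
empty.

Now integrate $u\leq0$ over $\R^d$, using $\int G_h\geq1-Ch$ and $\int H\leq1$.
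This gives $\nu(S)\leq(1-\gamma+Ch)\nu(\R^d)+C\tau(\R^d)$. Take the largest
admissible $h$ with $Ch\leq\gamma/2$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
With $h$ as in Lemma \ref{max}, put
\[
N=\lceil2\gamma^{-1}\log(2C_\mu)\rceil,\qquad
\delta_1=\delta_0\,C_\mu^{-1}\Big(\frac{h^2}{4N}\Big)^D .
\]
Let $\Delta=\Delta_r(x)$, with $2\Delta\subset V$ and
$\mu(E\cap2\Delta)<\delta_1\mu(2\Delta)$. Set $\ell=hr/(2N)$ and
$S_j=(1+j/N)\Delta$ for $0\leq j\leq N$.

Suppose that $j<N$, $y\in S_j$ and $h\ell\leq\rho\leq\ell/h$. Then
$\Delta_{2\rho}(y)\subset S_{j+1}\subset2\Delta\subset\Delta_{4r}(y)$, and
\eqref{growth} gives $\mu(E\cap2\Delta)<\delta_0\,\mu(\Delta_{2\rho}(y))$. So
\eqref{BL2} yields \eqref{hyp} for the set $S_j$ and the measures
$\nu|_{S_{j+1}}$ and $\tau=C_0\,\nu|_{2\Delta\setminus E}$. By the lemma,
\[
\nu(S_j)\leq(1-\tfrac\gamma2)\,\nu(S_{j+1})+CC_0\,\nu(2\Delta\setminus E).
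\]
Iterating from $S_0=\Delta$ to $S_N=2\Delta$ shows that $\nu$ satisfies
$\mathrm{BL}\big(\frac1{2C_\mu},\delta_1,\frac{CC_0}\gamma\big)$. Since
$\log(e/\delta_1)\leq C(d,C_\mu)\log\frac e{\gamma\delta_0}$, the theorem
follows from Proposition \ref{contract} and Lemma \ref{FW}.\qed

\section{The endpoint}\label{sEnd}

The counterexample is Lebesgue measure plus a small multiple of Kahane's
singular Zygmund measure \cite{K}, whose construction we recall in the first
step.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: Kahane's martingale.} Put $Y_n=1$ on $\R$ for $n\leq0$. For
$n\geq0$, define $Y_{n+1}$ on each $4$-adic interval of length $4^{-n}$ as
follows. If $Y_n=0$ there, keep the value $0$. Otherwise add $-1,1,1,-1$ to
$Y_n$ on the four quarters. By induction, the values of $Y_n$ on adjacent
intervals of length $4^{-n}$ differ by at most $2$.

On $[0,1]$ this is a simple random walk absorbed at $0$. Thus $\int_0^1Y_n=1$,
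while $|\{Y_n>0\}\cap[0,1]|\to0$. It follows that $\|Y_n\|_{L^q(0,1)}\to\infty$
for each $q>1$, and that $Y_n\,dx$ converges weakly to a non-zero singular
measure $\sigma_1$. It has no atoms, since $Y_n\leq n+1$. Choose $n_j$ with
$\|Y_{n_j}\|_{L^{1+1/j}(0,1)}\geq4^j$, and let
$\sigma_2=\sum_{j\geq1}2^{-j}Y_{n_j}\,dx$. Its density is in no $L^q(0,1)$ with
$q>1$.

Let $I$ be an interval with centre $x$ and $4^{-n}\leq|I|<4^{1-n}$. We have
$|\int_I(Y_{k+1}-Y_k)|\leq2\cdot4^{-k}$ for all $k$, and $|Y_k-Y_k(x)|\leq4$ on
$I$ for $k\leq n$. Hence $|\fint_IY_N-Y_{\min(n,N)}(x)|\leq7$ for all $N$.
Applying this also to $\lambda I$, $\lambda\geq2$, we find that
$\sigma=\sigma_1$ and $\sigma=\sigma_2$ satisfy
\begin{equation}\label{zyg}
\sigma(I)\leq\lambda^{-1}\sigma(\lambda I)+b|I|,\qquad b=15+\log_4\lambda .
\end{equation}

\emph{Step 2: the two conditions.} In $(\R,|x-y|^{1/s})$, \eqref{zyg} with
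$\lambda=2^s$ reads
\begin{equation}\label{zyg2}
\sigma(\Delta)\leq\ve_0\,\sigma(2\Delta)+b\,\mu(\Delta).
\end{equation}
In $\R^d$, replace $\sigma$ by its product with Lebesgue measure in $\R^{d-1}$.
Integrating \eqref{zyg}, with $\lambda=2$, over the chords of $\Delta$ parallel
to the first axis gives \eqref{zyg2} again.

Let $\nu=\mu+b^{-1}(1-\delta_0)\sigma$. Since $\mu(\Delta)=\ve_0\mu(2\Delta)$,
\[
\nu(\Delta)\leq\ve_0\,\nu(2\Delta)+(1-\delta_0)\mu(\Delta).
\]
If $E$ is as in \eqref{QC}, the last term is at most $\nu(\Delta\setminus E)$,
and \eqref{QC} follows. If $E$ is as in \eqref{BL}, it is at most
$\ve_0\,\nu(2\Delta\setminus E)$. As $2\ve_0\leq1$, we get \eqref{BL} with
$C_0=1$.
\end{proof}

\section{Sharpness of the exponent}\label{sExp}

Here $c$ and $C$ are dimensional constants. Cubes are half-open and $4$-adic,
with side length $\ell(Q)$, and two cubes \emph{touch} if their closures meet.
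For $B=B_r(x)$, let $Q_B\subset2B$ be the cube containing $x$ with
$r/4<\diam Q_B\leq r$.

In both examples $\nu$ is doubling with a dimensional constant, and
\begin{equation}\label{flat}
\nu(B)\leq2^{-d}(1+\gamma)\,\nu(2B)\leq(\ve_0+\gamma)\,\nu(2B)
\qquad\text{for all balls }B.
\end{equation}
The right-hand side of the conclusion of \eqref{BL} is at least
$\ve_0\nu(2B)+\frac12C_0\,\nu(2B\setminus E)$. So \eqref{BL} holds on $B$ as
soon as
\begin{equation}\label{overlap}
\mu(E)<\delta_0\,\mu(2B)\implies\nu(Q_B\setminus E)\geq cg\,\nu(Q_B),
\qquad g:=C_*\gamma/C_0,
\end{equation}
where $c$ does not depend on $g$ and $C_*$ is a large dimensional constant. We
fix $C_*$ first and $c_d$ afterwards. Thus $g$ and $\delta_0$ may be assumed
small.

\subsection{Lacunary products}
We use a variant of the classical Riesz products. Let
$\Psi:\R^d\to[\frac12,\frac32]$ be Lipschitz and $\Z^d$-periodic, with mean $1$,
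and equal to $1$ near $\partial[0,1]^d$. Let $\Lambda$ be a large power of $4$.
Cubes of side $\Lambda^{-n}$ are called \emph{$n$-cells}. Let $\wt\Psi$ be
obtained by averaging $\Psi$ on each $1$-cell, and put
\[
f_N(x)=\prod_{0\leq k<N}\wt\Psi(\Lambda^kx),\qquad\nu_N=f_N\,dx .
\]
Then $f_N$ is constant on $N$-cells, and $\nu_N$ agrees with $\nu_n$ on
$n$-cells if $N\geq n$. Let $\nu_\infty$ be the measure that agrees with $\nu_n$
on $n$-cells for all $n$. On $[0,1)^d$ it is the law of a point whose vector
digits in base $\Lambda$ are independent and identically distributed.

\begin{lemma}\label{product}
Let $0\leq N\leq\infty$, and let $B$ have radius
$r\in[\Lambda^{-n-1/2},\Lambda^{-n+1/2})$, $n\in\Z$. Put
$\Psi_n(x)=\Psi(\Lambda^nx)$ if $0\leq n<N$, and $\Psi_n=1$ otherwise. Then
\[
\frac{\nu_N(B)}{\nu_N(2B)}
=\big(1+O(\Lambda^{-1/2})\big)\frac{\int_B\Psi_n}{\int_{2B}\Psi_n}
\qquad\text{as }\Lambda\to\infty,
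\]
with a constant depending only on $d$ and $\Psi$. In particular, for large
$\Lambda$ every $\nu_N$ is doubling with constant $2^{d+2}$.
\end{lemma}

\begin{proof}
Compare the factors of $f_n$ on two touching $n$-cells. They agree while the
ancestors of the two cells coincide. At the step where the ancestors separate,
their ratio is $1+O(\Lambda^{-1})$. All later factors equal $1$, because each
later ancestor touches the boundary of the preceding one. Any two points of $3B$
are joined by a chain of $O(\Lambda^{1/2})$ touching $n$-cells. So there is
$a>0$ such that, on $3B$,
\[
f_{\min(n,N)}=(1+O(\Lambda^{-1/2}))\,a,\qquad
f_{\min(n+1,N)}=(1+O(\Lambda^{-1/2}))\,a\Psi_n .
\]
On $(n+1)$-cells, $\nu_N$ agrees with $\nu_{\min(n+1,N)}$. The $(n+1)$-cells
that meet $\partial B$ or $\partial(2B)$ have total volume
$O(\Lambda^{-1/2})|B|$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{D}(a)}
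Take a non-constant $\Psi$ with $|\Psi-1|\leq\gamma/8$. For large $\Lambda$, all
the $\nu_N$ satisfy \eqref{flat} by Lemma \ref{product}, and
$\eta=\int_{[0,1]^d}(\wt\Psi-1)^2$ lies in $(0,1)$. Choose an integer $m$ with
$\frac14\log\frac1{\delta_0}\leq m\eta\leq\frac12\log\frac1{\delta_0}$, and set
\[
w=\sum_{i\geq0}g(1-g)^if_{im},\qquad\nu=w\,dx .
\]
Both \eqref{flat} and doubling pass to this sum.

We check \eqref{overlap} for $Q=Q_B$. Let $n\geq0$ be the least integer with
$\ell(Q)\geq\Lambda^{-n}$, and $j\geq0$ the least with $jm\geq n$. For $i<j$ the
function $f_{im}$ is constant on $Q$. Also, $f_n$ varies on $Q$ by a factor of
at most $3$, so
\[
\fint_Qf_{jm}^2=(1+\eta)^{jm-n}\fint_Qf_n^2
\leq3\delta_0^{-1/2}\Big(\fint_Qf_{jm}\Big)^2 .
\]
If $|E|<\delta_0|2B|\leq C\delta_0|Q|$, the Cauchy--Schwarz inequality and the
smallness of $\delta_0$ give $\int_{Q\cap E}f_{im}\leq\frac12\int_Qf_{im}$ for
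all $i\leq j$. For $i>j$ we have $\int_Qf_{im}=\int_Qf_{jm}$. Hence
\[
\nu(Q\setminus E)\geq\frac12\sum_{i\leq j}g(1-g)^i\int_Qf_{im}
\geq\frac g2\,\nu(Q),
\]
and \eqref{BL} holds.

Let $q=1+64g/\log(1/\delta_0)\leq2$. Jensen's inequality and the bound
$t\log t\geq t-1+(t-1)^2/4$ on $(0,2]$ give
$\int_{[0,1]^d}\wt\Psi^q\geq e^{(q-1)\eta/4}$. Thus, for every $j$,
\[
\int_{[0,1]^d}w^q\geq g^2(1-g)^{2j}e^{(q-1)jm\eta/4}\geq g^2(1-g)^{2j}e^{4gj},
\]
and the right-hand side tends to infinity.\qed

\subsection{Proof of Theorem \ref{D}(b)}
If $\delta_0\leq\gamma$, part (a) suffices. So we assume
$\gamma<\delta_0\leq c_d$, and we must reach
$q-1\leq Cg/\log(1/\gamma)$. We build $\nu$ so that
$\nu(B)\leq\ve_0\nu(2B)$ on runs of about $\log(1/\gamma)$ consecutive scales.
On those scales \eqref{BL} holds whatever $\mu$ is, and there we let $\mu$
drift away from $\nu$.

\emph{Step 1: a nearly subharmonic profile.} Write
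$\EE_B(u)=\fint_Bu-\fint_{2B}u$. Let $U$ be the radial function with $U(0)=0$
and $U'(\rho)=d^{-1}\min(\rho,\rho^{1-d})$, so that $\nabla^2U=\chi_{B_1(0)}$.
For $i\geq1$ put $u_i=\min(U-U(2^i),0)$. Since $d\geq2$,
\[
|\nabla u_i(x)|\leq1/|x|,\qquad|u_i(x)|\leq\min\big(i,\log^+(2^i/|x|)\big).
\]
Let $B$ have radius $r$. If $2B$ misses the sphere $\{|x|=2^i\}$, then $u_i$ is
subharmonic in $2B$ and $\EE_B(u_i)\leq0$. If $2B$ meets it and $r\leq2^i/8$,
the gradient bound gives $\EE_B(u_i)\leq Cr2^{-i}$. If $r>2^i/8$, then
$\EE_B(u_i)\leq\fint_{2B}|u_i|\leq C(2^i/r)^d$. Consequently
$\sum_i\EE_B(u_i)^+\leq C$ for every $B$.

Let $m=\lfloor\gamma^{-1/2}\rfloor$ and
$\psi=c_0\gamma\sum_{i=1}^mu_i+\zeta$. Here $0\leq\zeta\leq\gamma/16$ is a
Lipschitz function, compactly supported outside $B_1(0)$, chosen so that
$\int\psi=0$. For a small dimensional $c_0$ we have $|\psi|\leq\frac12$ and
$\EE_B(\psi)\leq\gamma/8$ for all $B$. In $B_1(0)$ the function $\psi$ is a
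constant plus $c_0\gamma m|x|^2/(2d)$. Hence
$\EE_B(\psi)=-c\gamma mr^2\leq-3\gamma$ if $2B\subset B_1(0)$ and
$r\geq C\gamma^{1/4}$.

Dilate and translate $\psi$ so that its support lies in a tiny ball about the
centre of $[0,1]^d$. Then periodize and add $1$, and call the result $\Psi$. The
bound $\EE_B(\Psi)\leq\gamma/8$ persists. Indeed, for $r\leq\frac18$ the ball
$2B$ meets at most one copy of the support, and for $r>\frac18$ the averages of
$|\Psi-1|$ are as small as we please. Let $B^*\subset[0,1]^d$, of radius $r^*$,
be the image of $B_1(0)$. As $\frac12\leq\Psi\leq\frac32$,
\begin{equation}\label{profile}
\frac{\fint_B\Psi}{\fint_{2B}\Psi}\leq
\begin{cases}
1+\gamma/4&\text{for all }B,\\
1-2\gamma&\text{if }2B\subset B^*\text{ and }r\geq C\gamma^{1/4}r^*.
\end{cases}
\end{equation}

\emph{Step 2: the measure $\nu$.} Let
$L=\lfloor\frac18\log_4(1/\gamma)\rfloor$. Let $Q^*$ be the cube containing the
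centre of $B^*$ with $r^*/40<\diam Q^*\leq r^*/10$. Take $\nu=\nu_\infty$ with
$\Lambda$ large; in particular $\Lambda^{-1/2}\leq4^{-L}\ell(Q^*)$.

The cubes $\Lambda^{-n}(k+Q^*)$, with $n\geq0$ and $k\in\Z^d$, are called
\emph{entrances}. A cube $Q$ is \emph{protected} if it lies in an entrance $P$
with $\ell(Q)>4^{-L}\ell(P)$. The protected cubes containing a given point come
in separate runs of $L$ generations, each beginning with an entrance. By the
independence of the digits, $\nu$-almost every point lies in infinitely many
entrances.

Lemma \ref{product} and \eqref{profile} give \eqref{flat}. Suppose that $Q_B$ is
protected by the entrance $\Lambda^{-n}(k+Q^*)$. Then $n$ is the index attached
to $B$ in Lemma \ref{product}. The ball $\{\Lambda^nx-k:x\in B\}$ has its double
in $B^*$, and its radius is at least $4^{-L}r^*/40\geq C\gamma^{1/4}r^*$. So
$\nu(B)\leq\ve_0\nu(2B)$ for large $\Lambda$, and \eqref{BL} holds on $B$. It
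remains to arrange \eqref{overlap} when $Q_B$ is not protected.

\emph{Step 3: the measure $\mu$.} We define numbers $v(Q)>0$ recursively, with
$v(Q)=1$ if $\ell(Q)\geq1$. Call $Q$ \emph{frozen} if there are cubes
$Q\subset Q'\subset P$, with $P$ an entrance, such that $v(Q')\geq v(P)/g$. If
$Q$ is frozen or not protected, its children inherit $v(Q)$. Otherwise, choose
two children $Q_1,Q_2$ that do not touch $\partial Q$ and set
\[
v(Q_1)=\tfrac12v(Q),\qquad
v(Q_2)=\Big(1+\frac{\nu(Q_1)}{2\nu(Q_2)}\Big)v(Q);
\]
the other children inherit $v(Q)$. Then $v$ is a $\nu$-martingale, and each step
multiplies it by a factor in $[\frac12,C]$.

If $Q$ is not protected, then
\begin{equation}\label{vbound}
v(R)\leq Cv(Q)/g\qquad\text{for all cubes }R\subset Q.
\end{equation}
Indeed, going down from $Q$, the value is unchanged until we reach an entrance,
and after that it stops changing once it reaches $v(Q)/g$. In particular the
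martingale is bounded. Let $v_\infty$ be its limit and put $\mu=v_\infty\nu$, so
that $\mu(Q)=v(Q)\nu(Q)>0$ for all $Q$.

Touching cubes of equal size have comparable values of $v$: after the step at
which their ancestors separate, all factors equal $1$. Hence $\mu$ is doubling
with a dimensional constant. Now let $Q=Q_B$ be unprotected and
$\mu(E)<\delta_0\mu(2B)$. As $\delta_0$ is small, \eqref{vbound} gives
\[
\tfrac12v(Q)\nu(Q)\leq\mu(Q\setminus E)\leq Cg^{-1}v(Q)\,\nu(Q\setminus E).
\]
This is \eqref{overlap}, so \eqref{BL} holds on all balls. By Theorem \ref{A} we
have $\nu\ll\mu$, and therefore $w=1/v_\infty$.

\emph{Step 4: the density is large.} Call an entrance $P$ \emph{fresh} if it is
not frozen and $v(P)\leq v(P')$ for all entrances $P'\supset P$. For instance,
$Q^*$ is fresh. We claim that there is a dimensional $c_2>0$ such that, in every
fresh $P$, the fresh entrances $P'\subset P$ with
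\begin{equation}\label{drop}
v(P')\leq e^{-c_2L/g}\,v(P)
\end{equation}
carry at least half of $\nu(P)$.

We use the probability $\nu|_P/\nu(P)$. Let $P=P_0\supset P_1\supset\cdots$ be
the successive entrances containing a random point, and let
$J=\lfloor1/(4g)\rfloor$. Since $P$ is fresh, $P_J$ can be frozen only if, for
some $0\leq k<J$, the martingale reaches $v(P_k)/g$ after $P_k$. By Doob's
maximal inequality, this has probability at most $Jg\leq\frac14$.

Next, $\log(v(P_J)/v(P))$ is a sum of $JL$ bounded increments, one for each
protected cube on the way. At a protected cube $Q$ that is not frozen, the
inequality $\log t\leq t-1$ shows that the increment has conditional mean at
most
\[
-(\log2-\tfrac12)\,\nu(Q_1)/\nu(Q)\leq-c_1 .
\]
After subtracting the conditional means, the sum has variance at most $CJL$. So
it exceeds $c_1JL/2$ with probability at most $C/(JL)\leq\frac14$.

Thus, with probability at least $\frac12$, the entrance $P_J$ is not frozen and
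satisfies \eqref{drop} with $c_2=c_1/16$. In that event the first $P_k$
satisfying \eqref{drop} is fresh. This proves the claim.

Applying the claim $j$ times, we find disjoint cubes that carry at least
$2^{-j}\nu(Q^*)$ and have $v\leq e^{-c_2jL/g}$. Let $q=1+g/(c_2L)$. Jensen's
inequality on each of these cubes gives
\[
\int_{Q^*}w^q\,d\mu=\int_{Q^*}v_\infty^{1-q}\,d\nu\geq(e/2)^j\,\nu(Q^*)
\qquad\text{for all }j.
\]
Since $L\approx\log(1/\gamma)$, the proof is complete.\qed

\section{Non-doubling measures}\label{sND}

Part (a) of Theorem \ref{E} is the doubling-ball argument of \cite{T} and
\cite[\S8.2]{P}, run on concentric balls so that no constant is lost. Part (b)
rests on the fact that the middle half of any subinterval of $(-1,1)$ has
bounded hyperbolic length.

\begin{proof}[Proof of Theorem \ref{E}]
(a) Let $Z\subset V$ be Borel with $\mu(Z)=0$, and fix $\ve_0<\ve<2^{-d}$. By
the Besicovitch density theorem, $\nu(B_r(x)\setminus Z)=o(\nu(B_r(x)))$ as
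$r\to0$, for $\nu$-a.e.\ $x\in Z$. At such a point, \eqref{BL2} with $E=Z$ gives
$\nu(B_r(x))\leq\ve\,\nu(B_{2r}(x))$ for all small $r$. Hence
$r^{-d}\nu(B_r(x))\to0$. The points where the derivative of $\nu$ with respect
to Lebesgue measure vanishes form a $\nu$-null set \cite[Lemma 2.13]{M}. Thus
$\nu(Z)=0$.

(b) Choose disjoint open intervals $J_n\subset(0,1)$ and numbers $M_n>0$ with
$\Phi(e^{M_n/2})\geq2^n$. Identify $J_n$ affinely with
$\{\tanh s:|s|<2M_n\}\subset(-1,1)$. On $J_n$, let $\nu$ be the multiple of $ds$
with total mass $2^{-n}$, and let $w=\exp((M_n-|s|)^+)$. Elsewhere let $\nu$ be
Lebesgue measure and $w=1$. Put $\mu=w^{-1}\nu\leq\nu$. Since $w\geq e^{M_n/2}$
on a quarter of the $\nu$-mass of $J_n$, we have $\int_0^1\Phi(w)\,d\nu=\infty$.

Given $0<\ve<1$, we verify \eqref{BL} with $\ve_0=\ve$,
$\delta_0=\frac16e^{-2/\ve}$ and $C_0=6$. Let $I$ be an interval and
$E\subset2I$ with $\mu(E)<\delta_0\mu(2I)$. It is enough to show that
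$\nu(I)\leq\ve\nu(2I)$ or $\nu(2I\setminus E)\geq\frac16\nu(2I)$.

Suppose first that $2I$ lies in no $J_n$. Then each non-empty $2I\cap J_n$
shares an endpoint with $J_n$, so $w=1$ on at least a third of its $\nu$-mass.
Therefore
\[
\nu(2I\setminus E)\geq\nu(2I\cap\{w=1\})-\mu(E)\geq\tfrac16\nu(2I).
\]

Suppose now that $2I\subset J_n$, and write $I=(a,b)$ under the identification
above. Since $2I\subset(-1,1)$, the $s$-length of $I$ is
\[
\frac12\log\Big(\frac{1+b}{1+a}\cdot\frac{1-a}{1-b}\Big)\leq\log3<2 .
\]
If $2I$ has $s$-length at least $2/\ve$, then $\nu(I)\leq\ve\nu(2I)$. Otherwise
$w$ varies on $2I$ by a factor of at most $e^{2/\ve}$, and so
$\nu(E)\leq\frac16\nu(2I)$.
\end{proof}

\section{Further remarks and open questions}\label{sOpen}

\subsection*{The exponent on the line}
For $d=1$, Theorems \ref{B}(a) and \ref{D}(a) determine the order of the gain
for Lebesgue measure. For general doubling measures on $\R$ we have not decided
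whether the factor $\log(1/\gamma)$ in Theorem \ref{A} is needed. The profile in
the proof of Theorem \ref{D}(b) requires a Newtonian potential of at most
logarithmic growth.

\subsection*{Small doubling constants in a fixed dimension}
Consider all measures in $\R^d$ with $C_\mu\leq A$, where $A\geq2$. By Theorems
\ref{A} and \ref{B}(a), and by Theorem \ref{C} applied on a subspace, their best
common threshold lies between
\[
\max\big(2^{-d},A^{-1}\big)\qquad\text{and}\qquad
\max\big(2^{-d},2^{-\lfloor\log_2A\rfloor}\big).
\]
It is therefore known exactly when $A\geq2^d$ or $A$ is a power of $2$. For the
other values of $A$ the two bounds differ by a factor less than $2$, and we do
not know the exact value.

\end{document}
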